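\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
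\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[On the index conjecture in positive characteristic]{On the index of Calabi--Yau threefolds and log canonical singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every characteristic $p>0$ there are a normal crossing Calabi--Yau threefold and an isolated strictly log canonical fourfold singularity of index $p+1$. For $p\geq 5$ there are examples of index $p^{10}+1$. Thus the index conjecture does not hold uniformly in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected projective variety with semi-log canonical (slc) singularities over an algebraically closed field. We call $X$ \emph{Calabi--Yau} if
\[
    mK_X\sim 0
\]
for some $m\geq 1$, and we call the least such $m$ the \emph{index} of $X$. In characteristic $0$ the \emph{index conjecture} asserts that the index is bounded in terms of the dimension. Reducible varieties are allowed because they arise, as boundaries of log canonical pairs, in inductions on the dimension. For threefolds the conjecture was proved by Kawamata and Morrison in the terminal case \cite{Kaw,Mor}, by C.~Jiang and Y.~Xu in the normal case \cite{JiaC,Xu}, and by Jiang--Liu in general \cite{JL}. A proof in all dimensions has recently been announced \cite{OAI}.

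There is a local counterpart. We call a closed point $v$ of a log canonical variety $V$ \emph{strictly log canonical} if it is the center of a divisor of discrepancy $-1$, that is, if its minimal log discrepancy is $0$. Its \emph{index} is the least $m\geq 1$ such that $mK_V$ is Cartier at $v$. A conjecture of Shokurov predicts that this index is also bounded in terms of the dimension. For complex threefolds this is a theorem of Ishii and Fujino \cite{Ish,Fuj01}. (The recent counterexamples of Nakamura--Shibata \cite{NS} to a more general form of Shokurov's conjecture have minimal log discrepancy $1$, and do not concern this case.)

We study whether such bounds persist in characteristic $p$, at least when $p$ is large compared with the dimension. The evidence in low dimension is favorable. A smooth Calabi--Yau surface has index dividing $12$ in every characteristic, by Bombieri--Mumford \cite{BM}. Bernasconi--Witaszek--Xu have bounded the index of slc Calabi--Yau surfaces for $p>42$ \cite{BWXb}, for use in their proof of abundance for threefolds \cite{BWXa}. For threefolds, Qin's abundance theorem \cite{Qin} shows that a numerically trivial canonical class on an slc variety is torsion when $p>42$, and X.~Jiang has carried several boundedness theorems over to large characteristic \cite{JiaX}. We will show that the answer is nevertheless negative, for threefolds in the global problem and for fourfolds in the local one.

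Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We say that a positive integer $m$ is \emph{admissible} if either $m$ divides $p+1$, or $p\geq 5$ and $m$ divides $p^{\sigma}+1$ for some $1\leq\sigma\leq 10$.

\begin{theorem}\label{thm:global}
    For every admissible $m$ and every $n\geq 3$ there is a Calabi--Yau variety $X$ over $k$ of dimension $n$ and index exactly $m$. It can be chosen to have simple normal crossings and three irreducible components, and to satisfy $\rH^0(X,\omega_X^{j})=0$ for all $j$ not divisible by $m$.
\end{theorem}

\begin{theorem}\label{thm:local}
    For every admissible $m$ and every $n\geq 4$ there are a normal log canonical variety $V$ over $k$ of dimension $n$ and a closed point $v\in V$ such that $V\setminus\{v\}$ is smooth and $v$ is strictly log canonical of index exactly $m$.
\end{theorem}

Recall that an \emph{$N$-complement} of a log canonical germ $v\in V$ is an effective $\bQ$-divisor $B$ such that $(V,B)$ is log canonical and $N(K_V+B)\sim 0$ near $v$ \cite{Sho}. Theorem \ref{thm:local} also rules out a uniform bound for complements.

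\begin{corollary}\label{cor:uniform}
    Fix $n\geq 3$ and $m\geq 1$. For infinitely many primes $p$, each of the following exists in characteristic $p$.
    \begin{enumerate}
        \item A simple normal crossing Calabi--Yau variety of dimension $n$ and index $m$.
        \item An isolated strictly log canonical singularity of dimension $n+1$ and index $m$.
        \item A log canonical germ of dimension $n+1$ which has an $N$-complement only when $m$ divides $N$.
    \end{enumerate}
\end{corollary}

The examples are built from a smooth projective variety $S$ with a volume form $\omega$ and an automorphism $g$. We have $g^*\omega=\lambda(g)\omega$ for a scalar $\lambda(g)$, which we call the \emph{multiplier} of $g$. On a complex projective K3 or abelian surface, $\omega$ lies in the transcendental part of the cohomology. There $g$ acts with finite order, so the multiplier is a root of unity of bounded degree. A supersingular K3 surface has no transcendental part. Instead, Ogus showed that the de Rham class of $\omega$ is a $k$-linear combination of Chern classes of line bundles \cite[\S3]{Ogu}. The multiplier is then the reduction modulo $p$ of an eigenvalue of $g$ on the N\'eron--Severi lattice, and this eigenvalue need not be a root of unity. The multipliers that occur were determined by Nygaard and Jang \cite{Nyg,Jan}. We use Jang's theorem for the indices $p^\sigma+1$. For the index $p+1$ we give an elementary construction with abelian surfaces, valid for all $p$.

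\begin{example}
    Suppose that $p\equiv\pm2\pmod 5$, and let $E$ be a supersingular elliptic curve. The matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ acts on $E\times E$ with multiplier $-1$. It preserves two subgroups isomorphic to $\alpha_p$. On the quotient by either one its multiplier is $\zeta^2$, where $\zeta\in\bF_{p^2}$ is a reduction of the golden ratio (Lemma \ref{lem:multiplier}). The golden ratio is not a root of unity, so the order of $\zeta^2$ tends to infinity with $p$.
\end{example}

Such automorphisms generally have infinite order, so one cannot obtain a variety of large index by dividing $S$ by $g$. We form a mapping torus instead: a cycle $X$ of $\bP^1$-bundles over $S$ whose ends are glued by $g$. Although $g$ need not preserve any ample class, the bundles can be chosen to make $X$ projective. We then exhibit $X$ as the exceptional divisor over an isolated singularity. Both steps have precedents. The role of multipliers in gluing pluricanonical forms goes back to Fujino \cite{Fuj00}; see also \cite[Chapter 5]{Kol13}. The idea of realizing a normal crossing Calabi--Yau variety as the exceptional divisor of a log canonical singularity is Koll\'ar's \cite{Kol11}. We carry it out with explicit charts, which work in every characteristic.

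\begin{remark}
    For a given $p$ only finitely many integers are admissible. Our results show that a bound for the index must depend on $p$, and that it must be at least $p^{10}+1$ when $p\geq5$. They do not decide whether there is a bound depending on both the dimension and $p$.
\end{remark}

\subsection{Summary of the paper.} In \S\ref{sec:multipliers} we find automorphisms with multipliers of large order. In \S\ref{sec:cycles} we construct the mapping torus and compute its index. In \S\ref{sec:singularities} we construct the singularities, and we finish that section by deducing the results stated above. Our terminology for singularities is that of \cite{Kol13}.

\section{Volume forms on supersingular surfaces}\label{sec:multipliers}

Let $S$ be a smooth connected projective variety over $k$ with trivial canonical bundle. The multiplier is the character
\[
    \lambda:\Aut(S)\to k^{\times}
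\]
by which automorphisms act on the line $\rH^0(S,\omega_S)$. If $g$ fixes a point, then $\lambda(g)$ is the determinant of $g^*$ on the cotangent space at that point.

\begin{pg}
Let $E$ be a supersingular elliptic curve over $k$ and put $A=E\times E$. The kernel of Frobenius on $A$ is $\alpha_p\times\alpha_p$. Hence every line $\ell\subset\Lie(A)$ is the Lie algebra of a unique subgroup $G_\ell\simeq\alpha_p$ of $A$. We consider the abelian surface $A_\ell=A/G_\ell$. A group automorphism of $A$ which preserves $\ell$ also preserves $G_\ell$, and so descends to $A_\ell$. The next lemma is an equivariant form of Moret-Bailly's computation of $\Lie(A_\ell)$ \cite{MB}.
\end{pg}

\begin{lemma}\label{lem:multiplier}
    Let $\gamma$ be a group automorphism of $A$ which preserves $\ell$. Suppose that it acts on $\ell$ by $\beta$ and on $\Lie(A)/\ell$ by $\alpha$. Then the induced automorphism of $A_\ell$ has multiplier $\alpha\beta^p$.
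\end{lemma}
\begin{proof}
    Let $(O,\fm)$ and $(O',\fm')$ be the local rings at the origin of $A$ and $A_\ell$. The inclusion $O'\subset O$ is finite and flat, and $O/\fm'O$ is the coordinate ring of $G_\ell$, which has length $p$. The Frobenius of $A$ factors through $A_\ell$, so $O'$ contains all $p$th powers in $O$.

    The image of the map
    \begin{equation}\label{eq:cotangent}
        \fm'/\fm'^2\to\fm/\fm^2
    \end{equation}
    is the annihilator of $\ell$, on which $\gamma^*$ acts by $\alpha$. Choose $y\in\fm'$ with nonzero image, and choose $x\in\fm$ so that $\fm=(x,y)$. Then $(x^p,y)O\subset\fm'O$. Both ideals have colength $p$, so they are equal, and faithful flatness gives $\fm'=(x^p,y)O'$. Thus $x^p$ and $y$ form a basis of $\fm'/\fm'^2$, and $x^p$ spans the kernel of~\eqref{eq:cotangent}.

    Write $\gamma^*x=\beta x+cy+q$ with $c\in k$ and $q\in\fm^2$. Both $y^p$ and $q^p$ lie in $\fm'^2$, so
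    \[
        \gamma^*(x^p)=\beta^px^p+c^py^p+q^p\equiv\beta^px^p\pmod{\fm'^2}.
    \]
    Therefore $\gamma^*$ acts by $\beta^p$ on the kernel of~\eqref{eq:cotangent} and by $\alpha$ on its image. Its determinant on $\fm'/\fm'^2$ is $\alpha\beta^p$.
\end{proof}

\begin{proposition}\label{prop:abelian}
    There is an abelian surface over $k$ with an automorphism whose multiplier has order $p+1$.
\end{proposition}
\begin{proof}
    Choose $\zeta\in\bF_{p^2}^{\times}$ of order $2(p+1)$ if $p$ is odd, and of order $3$ if $p=2$. In both cases $\zeta^{p+1}=-1$ and $\zeta^2$ has order $p+1$. Let $a$ be an integer which reduces to $\zeta+\zeta^p\in\bF_p$, and set
    \[
        \gamma=\begin{pmatrix}0&1\\1&a\end{pmatrix}\in\GL_2(\bZ).
    \]
    This matrix acts on $A=E\times E$. Its characteristic polynomial on $\Lie(A)$ is
    \[
        T^2-aT-1=(T-\zeta)(T-\zeta^p).
    \]
    Let $\ell$ be an eigenline with eigenvalue $\zeta^p$. By Lemma \ref{lem:multiplier}, the multiplier of the induced automorphism of $A_\ell$ is $\zeta\cdot\zeta^{p^2}=\zeta^2$.
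\end{proof}

Larger orders occur on K3 surfaces. The following is contained in Jang's classification, which rests on the crystalline Torelli theorem of Ogus.

\begin{theorem}[{Jang \cite[Theorem 3.1]{Jan}}]\label{thm:jang}
    Suppose that $p\geq 5$ and $1\leq\sigma\leq 10$. There is a supersingular K3 surface $S$ over $k$ of Artin invariant $\sigma$ for which the image of $\lambda:\Aut(S)\to k^{\times}$ has order $p^\sigma+1$.
\end{theorem}

\begin{corollary}\label{cor:input}
    For every admissible $m$ and every $d\geq 2$ there is a smooth connected projective variety $S$ over $k$ of dimension $d$, with trivial canonical bundle, which has an automorphism whose multiplier has order $m$.
\end{corollary}
\begin{proof}
    Finite subgroups of $k^\times$ are cyclic. So Proposition \ref{prop:abelian} or Theorem \ref{thm:jang} gives an automorphism of a surface whose multiplier has finite order divisible by $m$, and a suitable power of it settles the case $d=2$. For $d>2$ we take the product with the identity map of an abelian variety of dimension $d-2$.
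\end{proof}

\section{Cycles of projective line bundles}\label{sec:cycles}

For this section and the next we fix a smooth connected projective variety $S$ over $k$ of dimension $d\geq 1$, a nowhere vanishing $d$-form $\omega$ on $S$, and an automorphism $g$ whose multiplier $\lambda$ has finite order $m$. We write tensor products of line bundles multiplicatively.

\begin{pg}\label{pg:charts}
Choose an ample line bundle $H$ on $S$. Define ample line bundles $H_i$ for $i\in\bZ$ by
\[
    H_0=H_1=H_2=H,\qquad H_{i+3}=g^*H_i.
\]
Consider the rank two vector bundle
\[
    \Spec_S\Sym\left(H_{i+1}H_i^{-1}\oplus H_{i-1}H_i^{-1}\right).
\]
Local generators $h_j$ of the $H_j$ give fiber coordinates $x_i=h_{i+1}h_i^{-1}$ and $y_i=h_{i-1}h_i^{-1}$ on it. Let $U_i$ be the hypersurface $x_iy_i=0$, and let
\[
    U_i^+=\{x_i\neq0\}\qquad\text{and}\qquad U_i^-=\{y_i\neq 0\}.
\]
These are disjoint open subsets of $U_i$. The rule $y_{i+1}=x_i^{-1}$ does not depend on the generators, and defines an isomorphism $U_i^+\simeq U_{i+1}^-$ over $S$. The line bundles defining $U_3$ are the pullbacks by $g$ of those defining $U_0$, so there is also an isomorphism $\tilde g:U_3\to U_0$ covering $g$.

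Let $X$ be the scheme obtained by gluing $U_0$, $U_1$ and $U_2$ along
\begin{equation}\label{eq:gluing}
    U_0^+\simeq U_1^-,\qquad U_1^+\simeq U_2^-,\qquad U_2^+\simeq U_3^-\xrightarrow{\ \tilde g\ }U_0^-.
\end{equation}
There are no triple overlaps, so there is no cocycle condition. We regard $U_3$ as a chart of $X$ by means of $\tilde g$. We define a line bundle $L$ on $X$ by taking the pullback of $H_i$ on $U_i$ and gluing by $h_{i+1}\mapsto x_ih_i$, using $H_3=g^*H_0$ on the last overlap.
\end{pg}

\begin{lemma}\label{lem:projective}
    The scheme $X$ is a connected projective simple normal crossing variety of dimension $d+1$ with three irreducible components, and $L$ is ample.
\end{lemma}
\begin{proof}
    For $i=0,1,2$ let $X_i$ be the union of $\{y_i=0\}\subset U_i$ and $\{x_{i+1}=0\}\subset U_{i+1}$. It meets each chart in a closed subset, so it is closed in $X$. Its two pieces are the standard charts of a projective line bundle, and we get
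    \[
        X_i\simeq\Proj_S\Sym(H_i\oplus H_{i+1}),\qquad L|_{X_i}\simeq\cO(1).
    \]
    The $X_i$ cover $X$. Any two of them meet transversally along a copy of $S$, and no point lies on all three. Being a finite union of proper closed subschemes, $X$ is proper. The bundle $H_i\oplus H_{i+1}$ is ample, so $L$ is ample on each component and hence on $X$.
\end{proof}

\begin{proposition}\label{prop:index}
    If $m$ divides $j$, then $\omega_X^j\simeq\cO_X$. Otherwise $\rH^0(X,\omega_X^j)=0$.
\end{proposition}
\begin{proof}
    By adjunction for the hypersurface $x_iy_i=0$, the dualizing sheaf of $U_i$ has a generator $\theta_i$ with
    \[
        \theta_i|_{U_i^+}=\frac{\rd x_i}{x_i}\wedge\omega,\qquad\theta_i|_{U_i^-}=-\frac{\rd y_i}{y_i}\wedge\omega.
    \]
    A change of the $h_j$ multiplies $x_i$ and $y_i$ by units on $S$. This does not alter the formulas, because $\omega$ has top degree on $S$. So $\theta_i$ is defined on all of $U_i$. The relation $y_{i+1}=x_i^{-1}$ shows that $\theta_i=\theta_{i+1}$ on $U_i^+\simeq U_{i+1}^-$, whereas
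    \[
        \tilde g^*\theta_0=\lambda\theta_3.
    \]

    In particular, for $i=0,1,2$ the generators $\theta_i$ and $\theta_{i+1}$ glue to a trivialization of $\omega_X|_{X_i}$. As $X_i$ is integral and projective, a global section of $\omega_X^j$ restricts on $X_i$ to a constant $c_i$ times the $j$th power of this trivialization. Comparing the restrictions along the double loci in $U_1$, $U_2$ and $U_3$ gives
    \[
        c_0=c_1,\qquad c_1=c_2,\qquad c_2=\lambda^jc_0.
    \]
    If $\lambda^j\neq1$, the section is therefore zero. If $\lambda^j=1$, the $\theta_i^j$ glue to a nowhere vanishing section of $\omega_X^j$.
\end{proof}

\section{Log canonical singularities of large index}\label{sec:singularities}

A cone over $X$ is reducible. To obtain a normal singularity we construct a normal formal neighborhood of $X$ with ample conormal bundle, contract $X$ in it, and algebraize the result.

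\begin{pg}\label{pg:formal}
Choose a positive integer $e$, and put $M=L^e$, so that the following hold.
\begin{enumerate}
    \item[(a)] $\rH^1(X,M^j)=0$ for all $j\geq 1$.
    \item[(b)] The $k$-algebra $\bigoplus_{j\geq0}\rH^0(X,M^j)$ is generated in degree $1$.
    \item[(c)] The line bundle $H_i^{e+2}H_{i-1}^{-1}H_{i+1}^{-1}$ on $S$ is very ample for $i=0,1,2$.
\end{enumerate}
Since $L$ and the $H_i$ are ample, any sufficiently large and divisible $e$ will do. By (c) and Bertini's theorem there are sections
\[
    f_i\in\rH^0\left(S,H_i^{e+2}H_{i-1}^{-1}H_{i+1}^{-1}\right),\qquad i=0,1,2,
\]
whose zero schemes are smooth divisors. Set $f_3=g^*f_0$. On the rank three vector bundle
\[
    \Spec_S\Sym\left(H_{i+1}H_i^{-1}\oplus H_{i-1}H_i^{-1}\oplus H_i^e\right)
\]
we have the fiber coordinates $x_i$, $y_i$ and $t_i=h_i^e$. We use the same generators $h_j$ to regard $f_i$ as a function, and we let $W_i$ be the hypersurface
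\begin{equation}\label{eq:W}
    x_iy_i=f_it_i.
\end{equation}
If each $h_j$ is multiplied by a unit $u_j$, both sides of~\eqref{eq:W} are multiplied by $u_{i-1}u_{i+1}u_i^{-2}$. So $W_i$ is well defined. Its singular locus is
\[
    \{x_i=y_i=f_i=t_i=0\},
\]
which has codimension $3$. Thus $W_i$ is normal and Gorenstein, and it is smooth away from the Cartier divisor $\{t_i=0\}=U_i$.

Where $x_i$ is invertible we can solve~\eqref{eq:W} for $y_i$, so $x_i$ and $t_i$ are fiber coordinates on that open subset of $W_i$. Similarly $y_{i+1}$ and $t_{i+1}$ are fiber coordinates on the open subset of $W_{i+1}$ where $y_{i+1}$ is invertible. We identify these two open subsets over $S$ by
\begin{equation}\label{eq:gluing W}
    y_{i+1}=x_i^{-1},\qquad t_{i+1}=x_i^et_i.
\end{equation}
As before there is an isomorphism $W_3\to W_0$ covering $g$.

Now complete each $W_i$ along $U_i$. The underlying space of the completion is $U_i$, in which $U_i^+$ and $U_i^-$ are disjoint. We may therefore glue the completions in the pattern~\eqref{eq:gluing}, again without a cocycle condition. The result is a noetherian formal scheme $\fY$. The $t_i$ generate an invertible ideal of definition $\cI\subset\cO_{\fY}$ which cuts out $X$, and~\eqref{eq:gluing W} shows that
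\[
    \cI^j/\cI^{j+1}\simeq M^j.
\]
We put $R=\rH^0(\fY,\cO_{\fY})$.
\end{pg}

\begin{lemma}\label{lem:contraction}
    The ring $R$ is a complete noetherian local $k$-algebra with residue field $k$. If $Y\to\Spec R$ is the blow-up of the closed point, then the exceptional divisor of $Y$ is $X$, and the completion of $Y$ along it is $\fY$.
\end{lemma}
\begin{proof}
    Let $I_j=\rH^0(\fY,\cI^j)=\varprojlim_r\rH^0(\cI^j/\cI^r)$. By (a), the transition maps
    \[
        \rH^0(\cI^j/\cI^{r+1})\to\rH^0(\cI^j/\cI^r)
    \]
    are surjective for $r>j\geq0$. It follows that $R=\varprojlim R/I_j$ and that
    \[
        \textstyle\bigoplus_{j\geq 0}I_j/I_{j+1}=\bigoplus_{j\geq0}\rH^0(X,M^j).
    \]
    Lift a basis of $\rH^0(X,M)$ to elements of $I_1$. These define a continuous homomorphism $k[[z_0,\ldots,z_s]]\to R$. By (b) it is surjective on associated graded rings, so by completeness it maps $(z_0,\ldots,z_s)^j$ onto $I_j$ for every $j\geq 0$. This proves the first assertion. It also shows that $I_j=\fm^j$, where $\fm$ is the maximal ideal of $R$.

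    The exceptional divisor of $Y$ is thus $\Proj\bigoplus_j\rH^0(X,M^j)=X$. Let $\cJ=\fm\cO_Y$ be its ideal. By (b) the ample line bundle $M$ is globally generated, so $\fm\cO_{\fY}=\cI$. The resulting surjection of graded algebras
    \[
        \textstyle\bigoplus_j\fm^j\otimes_R\cO_{\fY}\to\bigoplus_j\cI^j
    \]
    defines a morphism from $\fY$ to the completion of $Y$. This morphism is the identity on $X$, and under it $\cJ$ generates $\cI$. The maps $\cJ^j/\cJ^{j+1}\to\cI^j/\cI^{j+1}$ are then surjections of line bundles on $X$, hence isomorphisms. So the morphism is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:normal}
    The ring $R$ is a normal domain of dimension $d+2$, and $\Spec R$ is regular away from its closed point.
\end{lemma}
\begin{proof}
    As $Y$ is proper over $R$, every closed point of $Y$ lies on $X$. By Lemma \ref{lem:contraction}, the completed local ring of $Y$ at such a point is a completed local ring of some $W_i$, with $X$ corresponding to $t_i=0$. Since $W_i$ is excellent, this ring is normal of dimension $d+2$ and is regular away from $t_i=0$. These properties descend to the local rings of $Y$ by faithful flatness. Hence $Y$ is normal, and $Y\setminus X=\Spec R\setminus\{\fm\}$ is regular.

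    The scheme $Y$ is connected because $X$ is, so $Y$ is integral. The theorem on formal functions gives $\rH^0(Y,\cO_Y)=\rH^0(\fY,\cO_{\fY})=R$, so $R$ is a normal domain. Its dimension is that of its associated graded ring, namely $\dim X+1=d+2$.
\end{proof}

\begin{pg}\label{pg:algebraize}
We use Artin's algebraization theorem for isolated singularities \cite[Theorem 3.8]{Art} in the following form. Let $R$ be a complete noetherian local $k$-algebra with residue field $k$ which is a domain and is regular away from its closed point. Then $R$ is the completed local ring of a $k$-scheme of finite type at a closed point.\footnote{Since $k$ is perfect, regularity agrees with the Jacobian condition for smoothness on quotients of $k[[z_0,\ldots,z_s]]$, by Nagata's criterion \cite[Theorem 30.10]{Mat}.}

By Lemma \ref{lem:normal} we may write $R\simeq\widehat{\cO}_{V,v}$. After shrinking $V$ around $v$, we may assume that $V$ is a normal variety of dimension $d+2$ and that $V\setminus\{v\}$ is smooth. Let
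\[
    \pi:V'\to V
\]
be the blow-up of $v$. Its base change to $\Spec R$ is $Y$. So the exceptional divisor of $\pi$ is $X$, its conormal bundle is $M$, and the completion of $V'$ along $X$ is $\fY$. In particular $V'$ is normal and Gorenstein.
\end{pg}

\begin{lemma}\label{lem:lc}
    The pair $(V',X)$ is log canonical.
\end{lemma}
\begin{proof}
    Let $\Sigma\subset X$ be the singular locus of $V'$ with its reduced structure. Equation~\eqref{eq:W} shows that $X$ is a normal crossing divisor on $V'\setminus\Sigma$. At a closed point of $\Sigma$ the completed local ring of $V'$ has the form
    \[
        k[[x,y,f,t,w_1,\ldots,w_{d-1}]]/(xy-ft).
    \]
    Here $X$ is given by $t=0$, and $\Sigma$ by $x=y=f=t=0$.

    Let $\mu:V''\to V'$ be the blow-up of $\Sigma$, let $F$ be its exceptional divisor, and let $X''$ be the strict transform of $X$. We may compute these after completion. Using primes for the new coordinates, $V''$ is given in the charts of $x$, $y$, $f$ and $t$ by
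    \[
        y'=f't',\qquad x'=f't',\qquad x'y'=t',\qquad x'y'=f',
    \]
    respectively. The divisor $X''$ is $\{t'=0\}$ in the first three charts, and it misses the fourth. Thus $V''$ is smooth, $X''$ is a reduced normal crossing divisor, and $\mu^*X=X''+F$. Transversally to $\Sigma$ we have blown up an ordinary threefold double point, so $K_{V''}=\mu^*K_{V'}+F$. Therefore
    \[
        K_{V''}+X''=\mu^*(K_{V'}+X).
    \]
    A smooth variety with a reduced normal crossing divisor is a log canonical pair in every characteristic \cite[Corollary 2.11]{Kol13}, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:local index}
    The divisor $K_V$ is $\bQ$-Cartier and $\pi^*K_V=K_{V'}+X$. The variety $V$ is log canonical, and $v$ is a strictly log canonical point of index $m$.
\end{proposition}
\begin{proof}
    Consider the line bundle $\cN=\omega_{V'}(X)$. By adjunction $\cN|_X\simeq\omega_X$, so Proposition \ref{prop:index} gives a nowhere vanishing section $s_0$ of $\cN^m|_X$. For $r\geq1$, the obstruction to extending a section of $\cN^m$ from the divisor $rX$ to $(r+1)X$ lies in
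    \[
        \rH^1(X,\omega_X^m\otimes M^r)\simeq\rH^1(X,M^r),
    \]
    which vanishes by (a). By the theorem on formal functions, $s_0$ is therefore the restriction of an element of the completion of $(\pi_*\cN^m)_v$. The restriction map to $\rH^0(X,\cN^m|_X)$ kills multiples of the maximal ideal, so $s_0$ is already the restriction of an element $s\in(\pi_*\cN^m)_v$. As $\pi$ is proper, we may shrink $V$ so that $s$ is defined and nowhere vanishing on $V'$.

    Regard $s$ as a rational $m$-canonical form. Its divisor on $V'$ is $-mX$, and its divisor on $V$ is zero. Hence $mK_V\sim0$ and $\pi^*K_V=K_{V'}+X$. By Lemma \ref{lem:lc}, $V$ is log canonical. Each component of $X$ has discrepancy $-1$ and center $v$, so $v$ is strictly log canonical.

    Finally, suppose that $jK_V$ is Cartier at $v$. Then $j(K_{V'}+X)=\pi^*(jK_V)$ is principal near $X$, so $\omega_X^j$ is trivial. Proposition \ref{prop:index} shows that $m$ divides $j$.
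\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
    Take $S$ and $g$ from Corollary \ref{cor:input} with $d=n-1$, and form $X$ as in \ref{pg:charts}. By Lemma \ref{lem:projective}, $X$ is a connected projective simple normal crossing variety of dimension $n$ with three components. In particular it is slc. Proposition \ref{prop:index} gives its index and the vanishing statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
    Take $S$ and $g$ from Corollary \ref{cor:input} with $d=n-2$. The variety $V$ of \ref{pg:algebraize} is normal of dimension $n$ and smooth away from $v$. The remaining assertions are Proposition \ref{prop:local index}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
    By Dirichlet's theorem there are infinitely many primes $p\equiv-1\pmod m$, and $m$ is admissible for each of them. So (1) and (2) follow from Theorems \ref{thm:global} and \ref{thm:local}.

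    For (3), let $v\in V$ be the singularity in (2), and let $B$ be an $N$-complement. Since $K_V$ is $\bQ$-Cartier, so is $B$ near $v$. If $v$ were in the support of $B$, a divisor of discrepancy $-1$ over $V$ with center $v$ would have discrepancy less than $-1$ for the pair $(V,B)$. Hence $B=0$ near $v$. Then $NK_V$ is Cartier at $v$, and $m$ divides $N$.
\end{proof}

\begin{remark}
    The construction gives nothing unusual in lower dimensions, because the multiplier of an automorphism of a genus one curve has order $1$, $2$, $3$, $4$ or $6$. Nor can it be improved by choosing a different supersingular K3 surface. For odd $p$, Nygaard showed that the multipliers on such a surface have order dividing $p^\sigma+1$, where $\sigma\leq10$ is the Artin invariant \cite[Theorem 2.1]{Nyg}. We do not know whether $p^{10}+1$ is the largest index of an slc Calabi--Yau threefold when $p$ is large.
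\end{remark}

\end{document}
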